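\documentclass[12pt,reqno,tbtags]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\J}{\boldsymbol{J}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Step}[1]{\par\smallskip\noindent{\it Step} #1.}

\begin{document}

\begin{center}
{\LARGE A Short Proof of Global Well-posedness\\[3pt]
for the Maxwell-Schr\"odinger Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
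\end{center}

\bigskip

\noindent{\bf Abstract.}
Nakamura and Wada proved that the Maxwell-Schr\"odinger equations in three space
dimensions have unique global solutions in a two-parameter family of Sobolev spaces.
A short proof is given for their whole range of exponents.
It rests on a priori estimates for a frequency-truncated system and needs no local theory.
It also gives continuous dependence on the data throughout that range.

\bigskip

\section{Introduction}

The Maxwell-Schr\"odinger system couples the wave function $u$ of a charged particle
to its own electro-magnetic potential $(\phi,\A)$ on $\R^{1+3}$.
In the Coulomb gauge $\Div\A=0$ it reads
\begin{equation}\label{eq:MSC}
i\partial_tu=(-\Delta_{\A}+\phi(u))u,\qquad \square\A=P\J .
\end{equation}
Here $\nabla_{\A}=\nabla-i\A$, $\Delta_{\A}=\nabla_{\A}^2$, $\square=\partial_t^2-\Delta$,
$P$ is the Helmholtz projection onto divergence free fields, and
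\[
\phi(u)=(-\Delta)^{-1}|u|^2,\qquad
\J=2\Im\bar u\nabla_{\A}u=2\Im\bar u\nabla u-2\A|u|^2 .
\]
We call this system (MS-C) and understand it in the sense of distributions.
The unknown $y=(u,\A,\partial_t\A)$, with $\A$ real, takes the initial value
$y_0=(u_0,\A_0,\A_1)$ in
\[
X^{s,\sigma}=\{(u_0,\A_0,\A_1)\in H^s\oplus H^\sigma\oplus H^{\sigma-1};\
\Div\A_0=\Div\A_1=0\}.
\]
The conserved quantities are the charge $\|u\|_2^2$ and the energy
\[
\mathcal E=\|\nabla_{\A}u\|_2^2
+\tfrac12\bigl(\|\nabla\phi\|_2^2+\|\nabla\A\|_2^2+\|\partial_t\A\|_2^2\bigr).
\]

Smooth local solutions go back to Nakamitsu-Tsutsumi~\cite{NT86}, and global weak
solutions of finite energy to Guo-Nakamitsu-Strauss~\cite{GNS95}.
Nakamura-Wada lowered the regularity of the local theory in~\cite{NW05}, and obtained
unique global solutions for large data in~\cite{NW07}.
Antonelli-Marcati-Scandone~\cite{AMS} built on their method to allow a power
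nonlinearity when $s=2$.
Bejenaru-Tataru~\cite{BT09} reached the energy space $X^{1,1}$ by means of a wave packet
parametrix.

Our aim is a simpler proof of the main result of~\cite{NW07}.
Its range of exponents is described by $\cR=\cR_*\cap\cR^*$, where
\begin{align*}
\cR_*&=\{(s,\sigma);\ \sigma\ge\max\{1,\,s-2,\,(2s-1)/4\},\ (s,\sigma)\ne(7/2,3/2)\},\\
\cR^*&=\{(s,\sigma);\ \sigma\le\min\{s+1,\,3s/2,\,2s-3/4\},\ (s,\sigma)\ne(2,3)\}.
\end{align*}

\begin{theorem}\label{thm:main}
Let $(s,\sigma)\in\cR$, $s\ge11/8$ and $\sigma>1$.
For every $y_0\in X^{s,\sigma}$, \textup{(MS-C)} has a solution $y\in C(\R;X^{s,\sigma})$
with $y(0)=y_0$, and it conserves charge and energy.
For every $T>0$ this solution is unique in $L^\infty(0,T;X^{s,\sigma})$.
The mapping $y_0\mapsto y$ from $X^{s,\sigma}$ to $C([0,T];X^{s,\sigma})$ is continuous,
and bounded on bounded sets.
\end{theorem}

\begin{remark}
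(1) This contains Theorems 1.1 and 1.2 of~\cite{NW07}.
There the continuity of $y_0\mapsto y$ is proved under the further assumptions
$s>11/8$ and $(s+1,\sigma)\in\cR_*$.

(2) We do not reach the energy space. Nor do we discuss the Lorentz and temporal gauges,
which are deduced in~\cite{NW07} from the Coulomb case by a gauge transform.
\end{remark}

The proof in~\cite{NW07} constructs a linear propagator first in $H^2$ and then in $H^s$,
$s<4$. It continues with a contraction argument, a chain of five a priori estimates,
and a Bona-Smith argument~\cite{BS75}. The case $s\ge4$ is taken from~\cite{NW05}.
We replace (MS-C) by a globally solvable ordinary differential equation, and use three
observations in place of these steps.

First, let $K_a$ be the norm in $H^a$ of the magnetic Schr\"odinger propagator.
Two time derivatives bound $K_s$ essentially by $K_{s-4}$, while unitarity, duality and
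interpolation give $K_{s-4}\le K_s^{|s-4|/s}$. Thus $K_s$ is bounded by a power of itself
smaller than one. A single computation covers all $s$, with no base case and no induction,
and $\phi$ is never differentiated in time.

Second, we adapt the length of the time intervals in the Koch-Tzvetkov estimate to the
size $\alpha$ of $\A$. The conservation laws then give $\alpha\lesssim1+\alpha^{3/4}$ on
any bounded time interval, which is the global bound.

Third, the same estimates show that uniformly small high frequency tails stay uniformly
small. This gives continuity in time and in the data, with no difference estimate in the
top norm.

Several tools are borrowed. Strichartz estimates on frequency dependent time intervals
come from Koch-Tzvetkov~\cite{KT03}, Kenig-Koenig~\cite{KK03} and J.~Kato~\cite{K05};
Lemmas~\ref{lem:KT} and~\ref{lem:smoothing} below are variants of Lemmas 2.4 and 3.1
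of~\cite{NW07}. Trading space derivatives for time derivatives is a device of
T.~Kato~\cite{K87}. Its use for (MS-C) at the level $H^{s-4}$, the use of $P\nabla=0$, and
the weak metric of \S\ref{sec:proof} are found in~\cite{NW05,NW07}.
The argument with tails is a qualitative form of Tao's frequency envelope method;
compare~\cite{ABITZ}.
Apart from textbook Fourier analysis~\cite{BCD}, we quote without proof only the
Strichartz estimates for the free equations.

In \S\ref{sec:pre} we collect space-time and product estimates.
The linear Schr\"odinger equation is treated in \S\ref{sec:linear}, and the truncated
system in \S\ref{sec:global}. The theorem is proved in \S\ref{sec:proof}.

We end the introduction with notation. Fix an arbitrary $T>0$. We write $\|\cdot\|_p$ for
the norm of $L^p(\R^3)$, $\|\cdot;E\|$ for that of a space $E$, and
$L^q_TE=L^q(0,T;E)$, $C_TE=C([0,T];E)$. The letter $I$ denotes a subinterval of $[0,T]$,
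and $L^q_IE=L^q(I;E)$. The letters $\lambda,\mu$ run over $1,2,4,\dots$, and
$f=\sum f_\lambda$ is a smooth inhomogeneous Littlewood-Paley decomposition, with partial
sums $f_{\le\lambda}$, $f_{<\lambda}$, $f_{>\lambda}$.
The Besov space $B^a_p=B^a_{p,2}$ has the norm
$(\sum\lambda^{2a}\|f_\lambda\|_p^2)^{1/2}$. Thus $B^a_2=H^a$, and $B^0_p\subset L^p$ for
$2\le p<\infty$. We put
\[
Z^a=H^a\cap B^{a-1/2}_6,\qquad S^a=L^\infty_TH^a\cap L^2_TZ^a,
\]
and let $W^\sigma$ be the space of real divergence free fields with finite norm
\[
\|\A;W^\sigma\|=\|(\A,\partial_t\A);L^\infty_T(H^\sigma\oplus H^{\sigma-1})\|
+\|\square\A;L^1_TH^{\sigma-1}\|.
\]
For $1\le N\le\infty$, $\Pi=\Pi_N$ is the Fourier multiplier by the characteristic
function of $\{|\xi|\le N\}$; in particular $\Pi_\infty=1$.
Constants implicit in $\lesssim$ may depend on $T$ and on the exponents, but never on $N$
or $I$.

\section{Preliminaries}\label{sec:pre}

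We begin with the quoted estimates.

\begin{lemma}\label{lem:Str}
Let $t_0\in I$.

\textup{(i)} If $i\partial_tv=-\Delta v+f$, then
$\|v;L^2_IL^6\|\lesssim\|v(t_0)\|_2+\|f;L^1_IL^2\|$.

\textup{(ii)} If $\sigma>1$, then
\[
\|\A;W^\sigma\|+\|\A;L^2_TL^\infty\|\lesssim
\|(\A,\partial_t\A)(0);H^\sigma\oplus H^{\sigma-1}\|+\|\square\A;L^1_TH^{\sigma-1}\|.
\]

\textup{(iii)} If $\square\B=F+G$, then
\begin{multline*}
\|\B;L^4_IL^4\|+\|(\B,\partial_t\B);L^\infty_I(H^{1/2}\oplus H^{-1/2})\|\\
\lesssim\|(\B,\partial_t\B)(t_0);H^{1/2}\oplus H^{-1/2}\|
+\|F;L^{4/3}_IL^{4/3}\|+\|G;L^1_IH^{-1/2}\|.
\end{multline*}
\end{lemma}

Part (i) is the endpoint estimate of Keel-Tao~\cite{KT98}. The others are the usual
estimates for the wave equation~\cite{S77,GV95} with $1/q+1/r=1/2$. For (iii) take
$q=r=4$. For (ii) take $r<\infty$ with $1/r<\sigma-1$ and use the Sobolev embedding.
Since $T$ is finite, frequencies $|\xi|\lesssim1$ are covered by the energy and Bernstein
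inequalities.

\begin{lemma}\label{lem:KT}
Let $a\in\R$ and $K\ge1$. If $i\partial_tv=-\Delta v+f$ on $I$, then
\[
\|v;L^2_IZ^a\|\lesssim K^{1/2}\|v;L^\infty_IH^a\|+K^{-1/2}\|f;L^2_IH^{a-1}\|.
\]
\end{lemma}

\begin{proof}
Cut $I$ into equal intervals $I'$ of length comparable to $\min\{|I|,(K\lambda)^{-1}\}$.
For $t_0\in I'$, Lemma~\ref{lem:Str}(i) gives
\[
\|v_\lambda;L^2_{I'}L^6\|^2\lesssim\|v_\lambda(t_0)\|_2^2+|I'|\,\|f_\lambda;L^2_{I'}L^2\|^2 .
\]
Averaging over $t_0\in I'$ and summing over $I'$, we get
\[
\|v_\lambda;L^2_IL^6\|^2\lesssim(|I|^{-1}+K\lambda)\|v_\lambda;L^2_IL^2\|^2
+(K\lambda)^{-1}\|f_\lambda;L^2_IL^2\|^2 .
\]
Multiply by $\lambda^{2a-1}$ and sum over $\lambda$.
\end{proof}

The next lemma is the standard product rule.

\begin{lemma}\label{lem:prod}
Let $p\in\{2,6\}$ and $a+b>0$. Let $c\le\min\{a,b\}$ and $c\le a+b-3/p$, at least one of
these two inequalities being strict. Then
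\[
\|fg;H^c\|\lesssim\|f;H^a\|\,\|g;B^b_p\|.
\]
\end{lemma}

\begin{proof}
Let $h\in H^{-c}$. The integral $\int f_{\lambda_1}g_{\lambda_2}h_{\lambda_3}$ vanishes
unless the two largest frequencies are comparable. Call the largest $\lambda$ and the
smallest $\mu$. H\"older's inequality, with Bernstein's inequality for the factor of
frequency $\mu$, bounds the integral by
$C\mu^{3/p}\|f_{\lambda_1}\|_2\|g_{\lambda_2}\|_p\|h_{\lambda_3}\|_2$.
By the Schwarz inequality in $\lambda$, it suffices that
$\sum_{\mu\le\lambda}(\mu/\lambda)^\kappa\mu^{-\gamma}$ be bounded, where
$\gamma=a+b-c-3/p$ and $\kappa$ is one of $a+b$, $a-c$, $b-c$.
This is so because $\kappa$ and $\gamma$ are nonnegative and not both zero.
\end{proof}

We shall also use the decomposition
$fg=\sum_\lambda(f_\lambda g_{\le\lambda}+f_{<\lambda}g_\lambda)$ together with the
following elementary fact. If each $F^\lambda$ has its spectrum in a ball
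$|\xi|\lesssim\lambda$, then
\begin{equation}\label{eq:ball}
\Bigl\|\sum_\lambda F^\lambda;H^c\Bigr\|^2\lesssim\sum_\lambda\lambda^{2c}\|F^\lambda\|_2^2
\qquad(c>0).
\end{equation}
Finally, the H\"older and Bernstein inequalities give, for $2\le p\le\infty$,
\begin{equation}\label{eq:emb}
Z^a\subset B^{a-\beta(p)}_p,\qquad
\beta(p)=\max\Bigl\{\frac34-\frac3{2p},\,1-\frac3p\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:phi}
If $r\ge1$ and $0\le a\le r+3/2$, then
$\|\phi(u)v;H^a\|\lesssim\|u;H^r\|^2\|v;H^a\|$.
\end{lemma}

\begin{proof}
Since $|\xi|^{-2}$ is locally integrable, every derivative of $\phi_{\le1}$ is bounded by
a multiple of $\|u\|_2^2$. By Lemma~\ref{lem:prod}, $|u|^2\in H^{r-1/2}$. Hence
$\phi_{>1}\in H^{r+3/2}$, and this is a multiplier on $H^a$ by the same lemma.
\end{proof}

The set $\cR^*$ enters through the estimate of the current.

\begin{lemma}\label{lem:J}
\textup{(i)} If $(s,\sigma)\in\cR^*$, $s\ge11/8$ and $\sigma>1$, then
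\begin{align*}
\|P(\bar u\nabla v);H^{\sigma-1}\|&\lesssim\|u;Z^s\|\,\|v;Z^s\|,\\
\|\A\bar uv;H^{\sigma-1}\|&\lesssim\|\A;H^{\sigma-1/4}\|\,\|u;H^s\|\,\|v;H^s\|.
\end{align*}

\textup{(ii)} We have
$\|P\J;H^{1/8}\|\lesssim(1+\|\A;H^1\|)\,\|u;H^1\|^{1/2}\|u;Z^1\|^{3/2}$.
\end{lemma}

\begin{proof}
Since $P\nabla=0$, the derivative can always be put on the lower frequency:
\begin{equation}\label{eq:null}
P(\bar u\nabla v)=P\sum_\lambda
(\bar u_\lambda\nabla v_{\le\lambda}-v_\lambda\nabla\bar u_{<\lambda}).
\end{equation}

(i) Define $p\in[4,\infty]$ and $q\in[2,4]$ by $3/(2p)=\min\{3/8,s+1-\sigma\}$ and
$1/p+1/q=1/2$. Then $\beta(q)=3/(2p)\le s+1-\sigma$, so $Z^s\subset B^{\sigma-1}_q$.
We also have $\beta(p)\le s-1$. If $p=4$, this is the condition $s\ge11/8$. Otherwise
$\beta(p)=\max\{\sigma-s-1/4,\,2\sigma-2s-1\}$, and it is the pair of conditions
$\sigma\le2s-3/4$, $\sigma\le3s/2$. If $p=\infty$, then $\sigma=s+1$, hence $s>2$ and
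$\beta(p)<s-1$. In every case $\|\nabla v\|_p\lesssim\|v;Z^s\|$.
The first estimate now follows from \eqref{eq:null}, \eqref{eq:ball} and H\"older's
inequality in $L^q\times L^p$.

For the second, put $b=\min\{s,2s-7/4\}$, so that $b\ge\max\{1,\sigma-1\}$.
Lemma~\ref{lem:prod} gives $H^s\cdot H^s\subset H^b$ and
$H^{\sigma-1/4}\cdot H^b\subset H^{\sigma-1}$.

(ii) Put $m=\|u;H^1\|^{1/4}\|u;Z^1\|^{3/4}$. Then
$\|u_\lambda\|_4\lesssim\lambda^{-5/8}m$ and
$\|\nabla u_{\le\lambda}\|_4\lesssim\lambda^{3/8}m$. So \eqref{eq:null} and
\eqref{eq:ball} give $\|P(\bar u\nabla u);H^{1/8}\|\lesssim m^2$.
For $\A|u|^2$ use $H^1\cdot H^1\subset H^{1/2}$ and
$H^{1/2}\cdot B^{1/2}_6\subset H^{1/8}$.
\end{proof}

\begin{definition}
Let $E$ be one of the function spaces above. A family of functions $g$ is {\it tight} in
$E$ if it is bounded in $E$ and $\|g_{>\lambda};E\|\to0$ as $\lambda\to\infty$, uniformly
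over the family.
\end{definition}

Compact subsets of $X^{s,\sigma}$ are tight, and sums and uniform limits of tight families
are tight. We need three more rules.
\begin{itemize}
\item[(T1)] A family bounded in some space is tight in the corresponding space of any
lower regularity.
\item[(T2)] A bounded multilinear expression built from products and Fourier multipliers
maps tight families to a tight family.
\item[(T3)] Linear operators which are uniformly bounded at two regularities $a<a'$
preserve tightness at regularity $a$.
\end{itemize}
The first is clear. For the others, replace each argument $g$ by $g_{\le\mu}$. This changes
the result by a uniformly small amount if $\mu$ is large. The new result has spectrum in a
fixed ball in (T2), and is bounded at regularity $a'$ in (T3).

\section{Linear Schr\"odinger equations}\label{sec:linear}

In this section $\sigma>1$ and $\A$ is a given field with $\|\A;W^\sigma\|\le M$.
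Constants may depend on $M$. We write $-\Delta_{\A}=-\Delta+V$, where
\[
Vv=2i\A\cdot\nabla v+|\A|^2v=2i\Div(\A v)+|\A|^2v .
\]

\begin{lemma}\label{lem:smoothing}
Let $N\le\infty$ and $0\le a\le\sigma+1$. If $v\in L^\infty_IH^a$ solves
$i\partial_tv=(-\Delta+\Pi V)v+f$, then
\[
\|v;L^2_IZ^a\|+\|Vv;L^2_IH^{a-1}\|\lesssim\|v;L^\infty_IH^a\|+\|f;L^2_IH^{a-1}\|.
\]
\end{lemma}

\begin{proof}
Let $\delta=\min\{1,(\sigma-1)/2\}$. We claim that at each time
\begin{equation}\label{eq:Vv}
\|Vv;H^{a-1}\|\lesssim\|\A\|_\infty\|v;H^a\|+\|v;Z^{a-\delta}\|,
\end{equation}
and that the last term is absent if $a\le1$.

By \eqref{eq:ball}, $\||\A|^2;H^\sigma\|\lesssim\|\A\|_\infty$, and
$H^\sigma\cdot H^a\subset H^{a-1}$ by Lemma~\ref{lem:prod}. This disposes of $|\A|^2v$.
The bound $\|\A\cdot\nabla v;H^{a-1}\|\lesssim\|\A\|_\infty\|v;H^a\|$ is clear for $a=0$
and $a=1$, and holds in between by interpolation. For $a>1$, \eqref{eq:emb} gives
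\[
\|\nabla v_{\le\lambda}\|_\infty\lesssim\sum_{\mu\le\lambda}\mu^{2-a+\delta}\|v;Z^{a-\delta}\|
\lesssim\lambda^{\sigma+1-a}\|v;Z^{a-\delta}\|.
\]
We apply \eqref{eq:ball} to
$\sum(\A_\lambda\cdot\nabla v_{\le\lambda}+\A_{<\lambda}\cdot\nabla v_\lambda)$ and obtain
\eqref{eq:Vv}.

Now $\A$ is bounded in $L^2_TL^\infty$ by Lemma~\ref{lem:Str}(ii). So \eqref{eq:Vv} and
Lemma~\ref{lem:KT} with $K=1$ prove the assertion for $a\le1$. For $a>1$ they deduce it
from the assertion for $a-\delta$.
\end{proof}

For the rest of the section let $N<\infty$ and $\A\in C^2([0,T];\Pi L^2)$. Then
\begin{equation}\label{eq:LS}
i\partial_tv=(-\Delta+\Pi V)v
\end{equation}
is an ordinary differential equation in $\Pi L^2$ with a bounded self-adjoint generator.
Let $U(t,\tau)$ be its unitary propagator, extended by zero on $(\Pi L^2)^\perp$.

\begin{proposition}\label{prop:U}
Let $(s,\sigma)\in\cR_*$, $s\ge0$ and $t,\tau\in[0,T]$.

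\textup{(i)} If $|a|\le s$, then $\|U(t,\tau)g;H^a\|\lesssim\|g;H^a\|$.

\textup{(ii)} If $\A$ runs over a tight family in $W^\sigma$ and $g$ over a tight family in
$H^s$, then the functions $U(t,\tau)g$, for all $N,t,\tau$, form a tight family in $H^s$.
\end{proposition}

\begin{proof}
We may assume $s>5/2$. Indeed, otherwise we apply (i) with $\min\{3,2\sigma+1/2\}$ in place
of $s$, and (ii) follows by (T3). Fix $\tilde s$ with
\[
0<s-\tilde s<\min\{1/2,\ \sigma-1,\ s-5/2\}.
\]

\Step{1} We estimate $V$ and its time derivatives $\dot V$, $\ddot V$. Let $b$ be either of
the coefficients $\A$, $|\A|^2$. Then
\begin{equation}\label{eq:coef}
\|b;H^{s-2}\|+\|\partial_tb;H^{s-3}\|\lesssim1,\qquad
\|\partial_t^2b;H^{s-4}\|\lesssim1+\|\partial_t^2\A;H^{\sigma-2}\|.
\end{equation}
Indeed $s-2\le\sigma$ and $s-2\le2\sigma-3/2$, not both with equality, by the definition
of $\cR_*$. So Lemma~\ref{lem:prod} gives
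$H^{\sigma-j}\cdot H^{\sigma-k}\subset H^{s-2-j-k}$ for $j+k\le2$.

Since $\tilde s>5/2$, the same lemma gives
\begin{gather*}
H^{s-2-j}\cdot H^{\tilde s-1}\subset H^{s-2-j}\quad(j=0,1,2),\\
H^{s-2-j}\cdot H^{\tilde s-2}\subset H^{s-3-j}\quad(j=0,1).
\end{gather*}
Since $s-\tilde s<\sigma-1$, it also gives
$H^{\sigma-1}\cdot B^{\tilde s-5/2}_6\subset H^{s-3}$.
We use the first form of $V$ on a function $v$, and the divergence form on a function $z$.
The last inclusion serves for the product $(\partial_t\A)z$. This yields
\begin{equation}\label{eq:V}
\begin{gathered}
\|Vv;H^{s-2}\|+\|\dot Vv;H^{s-3}\|\lesssim\|v;H^{\tilde s}\|,\\
\|\ddot Vv;H^{s-4}\|\lesssim(1+\|\partial_t^2\A;H^{\sigma-2}\|)\|v;H^{\tilde s}\|,\\
\|Vz;H^{s-4}\|\lesssim\|z;H^{\tilde s-2}\|,\qquad
\|\dot Vz;H^{s-4}\|\lesssim\|z;Z^{\tilde s-2}\|.
\end{gathered}
\end{equation}

\Step{2} Let $\tau\in I$, $v=U(\cdot,\tau)g$, $z=\partial_tv$ and $w=\partial_t^2v$.
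Differentiating \eqref{eq:LS}, we find
\[
i\partial_tz=(-\Delta+\Pi V)z+\Pi\dot Vv,\qquad
i\partial_tw=(-\Delta+\Pi V)w+\Pi F,
\]
where $F=2\dot Vz+\ddot Vv$. Substitute \eqref{eq:LS} into the term $\Delta z$ of the first
equation, and integrate the second. The result is
\begin{gather}
w+\Delta^2v=R,\qquad R=\Pi(\Delta Vv-iVz-i\dot Vv),\label{eq:ell}\\
w(t)=U(t,\tau)w(\tau)-i\int_\tau^tU(t,t')F(t')\,dt'.\label{eq:duh}
\end{gather}
By \eqref{eq:LS} and \eqref{eq:V}, $\|z;H^{\tilde s-2}\|\lesssim\|v;H^{\tilde s}\|$.
Lemma~\ref{lem:smoothing} for $z$ then gives
$\|z;L^2_IZ^{\tilde s-2}\|\lesssim\|v;L^\infty_IH^{\tilde s}\|$. Hence, by \eqref{eq:V},
\begin{equation}\label{eq:RF}
\|R;H^{s-4}\|\lesssim\|v;H^{\tilde s}\|,\qquad
\|F;L^1_IH^{s-4}\|\lesssim\eta(I)\|v;L^\infty_IH^{\tilde s}\|,
\end{equation}
where $\eta(I)=|I|^{1/2}+\|\partial_t^2\A;L^1_IH^{\sigma-2}\|$.

\Step{3} Put $K_a=\sup_{t,\tau\in I}\|U(t,\tau);H^a\to H^a\|$, which is finite because
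$N<\infty$. We have $K_0=1$, and $K_{-a}=K_a$ because $U(t,\tau)^*=U(\tau,t)$.
Interpolation gives
\begin{equation}\label{eq:interp}
K_a\le K_s^{|a|/s}\qquad(|a|\le s).
\end{equation}
Let $\|g;H^s\|=1$. By \eqref{eq:ell} and \eqref{eq:RF}, $\|w(\tau);H^{s-4}\|\lesssim1$ and
\[
\|v(t);H^s\|\lesssim\|v(t);H^{\tilde s}\|+\|w(t);H^{s-4}\|.
\]
So \eqref{eq:duh} gives $K_s\lesssim K_{\tilde s}+K_{s-4}(1+\eta(I)K_{\tilde s})$.
Since $|s-4|\le\tilde s$, we conclude from \eqref{eq:interp} that
\[
K_s\le CK_s^\theta\,(1+\eta(I)K_s),\qquad\theta=\tilde s/s<1,
\]
with some $C\ge1$. Put $K_*=(2C)^{1/(1-\theta)}$, and suppose $\eta(I)\le1/(2K_*)$.
Then $K_s\le2K_*$ implies $K_s\le K_*$, and the same holds on every subinterval of $I$.
As $K_s$ depends continuously on the end points and equals $1$ for an interval of length
zero, we get $K_s\le K_*$.

The field $\partial_t^2\A=\Delta\A+\square\A$ is bounded in $L^1_TH^{\sigma-2}$. So $[0,T]$
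is the union of a bounded number of such intervals. Composing the propagators and using
\eqref{eq:interp}, we obtain (i).

\Step{4} We prove (ii). By (i), \eqref{eq:V} and Lemma~\ref{lem:smoothing}, $v$ is bounded
in $L^\infty_TH^s$ and $z$ in $S^{s-2}$. By (T1) they are tight in
$L^\infty_TH^{\tilde s}$ and $S^{\tilde s-2}$ respectively. We apply (T2) to the products of
Step 1, and find that $R$ is tight in $L^\infty_TH^{s-4}$ and $F$ in $L^1_TH^{s-4}$.
By \eqref{eq:ell}, $w(\tau)=R(\tau)-\Delta^2\Pi g$ is tight in $H^{s-4}$.
Since $U$ is bounded on both $H^{s-4}$ and $H^s$, \eqref{eq:duh} and (T3) show that $w$ is
tight in $L^\infty_TH^{s-4}$. So is $\Delta^2v=R-w$, and (ii) follows.
\end{proof}

\begin{corollary}\label{cor:lin}
Let $r\ge1$, $\|u;C_TH^r\|\le M$, $0\le a\le r+3/2$ and $(a,\sigma)\in\cR_*$.
Then every solution in $\Pi L^2$ of
\begin{equation}\label{eq:LSphi}
i\partial_tv=(-\Delta+\Pi V+\Pi\phi(u))v
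\end{equation}
satisfies $\|v;L^\infty_TH^a\|\lesssim\|v(0);H^a\|$.
If $a\le\sigma+1$, then $(a,\sigma)\in\cR_*$ automatically, and
$\|v;S^a\|\lesssim\|v(0);H^a\|$.
\end{corollary}

\begin{proof}
The first estimate follows from Duhamel's formula, Proposition~\ref{prop:U}(i),
Lemma~\ref{lem:phi} and Gronwall's inequality. For the second, apply
Lemma~\ref{lem:smoothing} with $f=\Pi\phi(u)v$.
\end{proof}

\section{Global estimates for the truncated system}\label{sec:global}

Let $(s,\sigma)$ be as in Theorem~\ref{thm:main} and $N<\infty$. We consider
\begin{equation}\label{eq:MSN}
i\partial_tu=(-\Delta+\Pi V+\Pi\phi(u))u,\qquad\square\A=\Pi P\J,
\end{equation}
with $y(0)=\Pi y_0$. All Sobolev norms are equivalent on $\Pi L^2$, so this is an ordinary
differential equation in $\Pi X^{1,1}$ with a polynomial vector field.
It conserves the charge. It also conserves the energy, since $\partial_tu$ and
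$\partial_t\A$ are fixed by $\Pi$ and therefore
\[
\frac{d\mathcal E}{dt}=2\Re\bigl((-\Delta_{\A}+\phi)u,\partial_tu\bigr)_{L^2}
+(\square\A-\J,\partial_t\A)_{L^2}=0.
\]
Let $\|y_0;X^{s,\sigma}\|\le M$, and let constants depend on $M$. We have
$\|\A(t)\|_2\le\|\A_0\|_2+t(2\mathcal E)^{1/2}$ and
\[
\|\nabla u\|_2\le\|\nabla_{\A}u\|_2+\|\A\|_6\|u\|_3\lesssim1+\|\nabla u\|_2^{1/2}.
\]
Hence the solution is global, it is smooth in $t$, and
\begin{equation}\label{eq:energy}
\|y;L^\infty_TX^{1,1}\|\lesssim1.
\end{equation}

\begin{proposition}\label{prop:apriori}
\textup{(i)} The solutions of \eqref{eq:MSN} satisfy
$\|u;L^\infty_TH^s\|+\|\A;W^\sigma\|\lesssim1$.

\textup{(ii)} If $y_0$ runs over a tight family in $X^{s,\sigma}$, then the solutions $y$,
for all $N$, form a tight family in $L^\infty_TX^{s,\sigma}$.
\end{proposition}

\begin{proof}
For $k=0,1,2,\dots$ put
\[
\sigma_k=\min\{\sigma,\,9/8+k/4\},\qquad s_k=\min\{s,\,\sigma_k+1/2\}.
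\]

\Step{1} We bound $\alpha=1+\|\A;W^{\sigma_0}\|$, which is finite because $N<\infty$.
By \eqref{eq:energy}, Lemma~\ref{lem:phi} and $H^1\subset L^6$, we have
$\|(V+\phi)u\|_2\lesssim1+\|\A\|_\infty$. So $\|(V+\phi)u;L^2_TL^2\|\lesssim\alpha$ by
Lemma~\ref{lem:Str}(ii). Lemma~\ref{lem:KT} with $K=\alpha$ gives
$\|u;L^2_TZ^1\|\lesssim\alpha^{1/2}$. Then Lemmas~\ref{lem:Str}(ii) and~\ref{lem:J}(ii) give
\[
\alpha\lesssim1+\|P\J;L^1_TH^{1/8}\|\lesssim1+\|u;L^2_TZ^1\|^{3/2}\lesssim1+\alpha^{3/4}.
\]
Therefore $\alpha\lesssim1$.

\Step{2} Suppose that $\A$ is bounded in $W^{\sigma_k}$ and $u$ in $L^\infty_TH^{s_{k-1}}$,
where $s_{-1}=1$. For $k=0$ this has just been shown. Since $s_k\le s_{k-1}+3/2$ and
$s_k\le\sigma_k+1$, Corollary~\ref{cor:lin} bounds $u$ in $S^{s_k}$.
We have $s_k\ge11/8$, and $(s_k,\sigma_{k+1})\in\cR^*$ because either $s_k=s$ or
$\sigma_{k+1}\le s_k$. Since $\sigma_{k+1}-1/4\le\sigma_k$, Lemmas~\ref{lem:J}(i)
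and~\ref{lem:Str}(ii) bound $\A$ in $W^{\sigma_{k+1}}$.

After finitely many steps, $\A$ is bounded in $W^\sigma$ and $u$ in $S^r$, where
\[
r=\min\{s,\sigma+1/2\}\ge11/8,\qquad(r,\sigma)\in\cR^*.
\]
As $s\le\sigma+2$, we have $s\le r+3/2$. One more application of Corollary~\ref{cor:lin}
proves (i).

\Step{3} We prove (ii). For each solution $(u,\A)$ consider the linear operator
$g\mapsto v$, where $v$ solves \eqref{eq:LSphi} with $v(0)=\Pi g$.
By Corollary~\ref{cor:lin}, these operators are uniformly bounded from $H^a$ to $S^a$ for
$a=r$ and $a=r+1/2$. So $u$ is tight in $S^r$ by (T3). Also $\A$ is tight in
$L^\infty_TH^{\sigma-1/4}$ by (T1). By Lemma~\ref{lem:J}(i) and (T2), $P\J$ is tight in
$L^1_TH^{\sigma-1}$. Lemma~\ref{lem:Str}(ii), applied to $\A_{>\lambda}$, shows that $\A$ is
tight in $W^\sigma$.

It remains to treat $u$ in $H^s$. Iterating Duhamel's formula, we write
$u=\sum_{j\ge0}u^{(j)}$, where
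\[
u^{(0)}(t)=U(t,0)u_0,\qquad
u^{(j+1)}(t)=-i\int_0^tU(t,\tau)\phi(u(\tau))u^{(j)}(\tau)\,d\tau .
\]
By (i) and Lemma~\ref{lem:phi}, multiplication by $\phi(u(\tau))$ is uniformly bounded on
$H^s$ and on $H^{s+1}$. So $\|u^{(j)};L^\infty_TH^s\|\le C^{j+1}/j!$. Moreover, each
$u^{(j)}$ is tight in $L^\infty_TH^s$, by induction using (T3) and
Proposition~\ref{prop:U}(ii). Hence the sum is tight.
\end{proof}

\section{Uniqueness, existence and continuous dependence}\label{sec:proof}

The following estimate compares two solutions in a weak norm. We allow $N=\infty$, in
which case \eqref{eq:MSN} is (MS-C) and $N^{-3/8}=0$.

\begin{lemma}\label{lem:diff}
Let $\sigma>1$ and $N\le N'\le\infty$. Let $y$ and $y'$ solve \eqref{eq:MSN} with the
parameters $N$ and $N'$, and let their norms in $L^\infty_TX^{11/8,\sigma}$ be at most $M$.
Then
\[
\|y-y';L^\infty_TX^{0,1/2}\|\le C(M)\bigl(\|y(0)-y'(0);X^{0,1/2}\|+N^{-3/8}\bigr).
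\]
\end{lemma}

\begin{proof}
We may assume $\sigma\le9/8$. By Lemma~\ref{lem:prod}, $\J$ is bounded in
$L^\infty_TH^{1/8}$, so $\A$ is bounded in $W^\sigma$. By Lemmas~\ref{lem:smoothing}
and~\ref{lem:phi}, $u$ is then bounded in $L^2_TZ^{11/8}$ and $(V+\phi)u$ in
$L^2_TH^{3/8}$. The same holds for $y'$. This has two consequences. First,
$m(t)=1+\|\nabla u\|_4+\|\nabla u'\|_4$ is bounded in $L^2(0,T)$, by \eqref{eq:emb}.
Second, both $y$ and $y'$ solve the two equations \eqref{eq:MSC} up to errors which are
$O(N^{-3/8})$ in $L^1_TL^2$ and $L^1_TH^{-1/2}$ respectively.

Put $v=u-u'$ and $\B=\A-\A'$. Up to these errors,
\begin{gather*}
i\partial_tv=(-\Delta_{\A}+\phi)v+f,\qquad\square\B=P(\J-\J'),\\
f=2i\B\cdot\nabla u'+\B\cdot(\A+\A')u'+(\phi-\phi')u'.
\end{gather*}
Since $P\nabla=0$,
\[
P(\J-\J')=2P\bigl\{\Im(\bar v\nabla u-v\nabla\bar u')-\B|u|^2-\A'(|u|^2-|u'|^2)\bigr\}.
\]
The fields $\A,\A'$ are bounded in $L^6$, and $u,u'$ in $L^2\cap L^{12}$.
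Hardy's inequality gives
$\|\phi-\phi'\|_\infty\lesssim\|v\|_2(\|\nabla u\|_2+\|\nabla u'\|_2)$.
So by H\"older's inequality
\[
\|f\|_2\lesssim m\|\B\|_4+\|v\|_2,\qquad
\|P(\J-\J')\|_{4/3}\lesssim m\|v\|_2+\|\B\|_4 .
\]
For $I=[t_0,t_1]$ let $D=\|y-y';L^\infty_IX^{0,1/2}\|+\|\B;L^4_IL^4\|$, which is finite.
We apply the $L^2$ energy inequality to $v$; this is legitimate since
$v\in L^\infty_TH^1$ and $\partial_tv\in L^\infty_TH^{-1}$. We apply
Lemma~\ref{lem:Str}(iii) to $\B$. As $\|m;L^{4/3}(I)\|\lesssim|I|^{1/4}$, we obtain
\[
D\lesssim\|y(t_0)-y'(t_0);X^{0,1/2}\|+N^{-3/8}+|I|^{1/4}D .
\]
The last term is absorbed if $|I|$ is small in terms of $M$ and $T$.
Iteration over such intervals completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Uniqueness is Lemma~\ref{lem:diff} with $N=N'=\infty$.

For the other assertions, note that for any $y,y'$ and $\lambda$
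\[
\|y-y';X^{s,\sigma}\|\lesssim\lambda^{s+\sigma}\|y-y';X^{0,1/2}\|
+\|y_{>\lambda};X^{s,\sigma}\|+\|y'_{>\lambda};X^{s,\sigma}\|.
\]
Thus a sequence which is tight in $C_TX^{s,\sigma}$ and Cauchy in $C_TX^{0,1/2}$ is Cauchy
in $C_TX^{s,\sigma}$.

Given $y_0$, let $y^N$ solve \eqref{eq:MSN} with $y^N(0)=\Pi_Ny_0$.
By Proposition~\ref{prop:apriori} and Lemma~\ref{lem:diff}, $y^N$ converges in
$C_TX^{s,\sigma}$ to some $y$ as $N\to\infty$. The nonlinear terms are continuous from
$X^{1,1}$ to $H^{-1}$, and the charge and energy are continuous on $X^{1,1}$.
So $y$ solves (MS-C) and conserves both. It inherits the bound of
Proposition~\ref{prop:apriori}(i). Since $T$ is arbitrary, $y$ exists for all $t\ge0$.
Negative times are reached by the symmetry $(u,\A)(t)\mapsto(\bar u,-\A)(-t)$.

Finally, a convergent sequence of data in $X^{s,\sigma}$ is tight.
By Proposition~\ref{prop:apriori}(ii) and passage to the limit $N\to\infty$, the
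corresponding solutions of (MS-C) are tight in $C_TX^{s,\sigma}$.
By Lemma~\ref{lem:diff} they converge in $C_TX^{0,1/2}$ to the solution with the limiting
data. Hence they converge to it in $C_TX^{s,\sigma}$.
\end{proof}

\end{document}
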